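\documentclass[onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dtr}{d_{\mathrm{tr}}}
\newcommand{\DKL}{D_{\mathrm{KL}}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\dd}{\mathrm{d}}
\allowdisplaybreaks

\begin{document}
\title{A Sharp Bound on the Entropy Transport Distance in Terms of the Ruzsa Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For two distributions on an abelian group, the Ruzsa distance $d$ is computed from the entropy of $Y-X$ with $X,Y$ independent. Tao's entropy transport distance is instead the least entropy of $Y-X$ over all couplings. Tao proved that the second distance is bounded by a function of the first, with triple exponential constants. In this paper, we determine the best such function. It equals $2d+\log(d+1)$ up to an absolute additive constant, and it has order $\sqrt{d}\log(1/d)$ as $d\to0$. The upper bound comes from a coupling lemma that holds for an arbitrary function of independent random variables and uses no structure theory. We also give consequences for the entropic inverse sumset theorem, for sums of several variables, and for densities on $\mathbb{R}^n$.
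\end{abstract}

\section{Introduction}

Entropy analogues of sumset inequalities were developed by Ruzsa \cite{ruzsa} and Tao \cite{tao}, and extended to differential entropy by Kontoyiannis and Madiman \cite{km}. They underlie the proof of Marton's conjecture by Gowers, Green, Manners and Tao \cite{ggmt,ggmt2}. The basic quantity in this theory is the Ruzsa distance
\[
d(X,Y)=H(Y-X)-\tfrac12H(X)-\tfrac12H(Y),
\]
where $X$ and $Y$ are taken to be independent. It is natural to ask how much $H(Y-X)$ can change when $X$ and $Y$ are coupled differently. The largest possible value is understood: Green, Manners and Tao \cite[Lemma~1.1]{gmt} showed that no coupling raises the right-hand side above $3d(X,Y)$.

The smallest possible value of $H(Y-X)$ is the \emph{entropy transport distance} $\dtr(X,Y)$ of Tao \cite{tao}. It measures the entropy of a random shift, allowed to depend on $X$, that turns the distribution of $X$ exactly into that of $Y$. Tao's inverse sumset theorem \cite[Theorem~1.11]{tao} is stated in this distance. One part says that a variable with bounded entropy doubling is at bounded transport distance from the uniform distribution on a coset progression. Another part says that $\dtr(X,Y)$ is bounded whenever $d(X,Y)$ is. The theorem is the basis of Tao's lower bound on entropy doubling in torsion-free groups, and it is also used in recent work on the monotonicity of entropy \cite{liu}.

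Tao remarks that his constants are triple exponential in the parameter bounding the doubling or the distance, and he leaves their correct size undetermined. He obtains a linear bound, with an unspecified constant, when $Y$ is uniform on a finite group containing the values of $X$ \cite[Theorem~4.1]{tao}. Combining that case with \cite[Theorem~1.3]{ggmt2} gives $\dtr(X,Y)=O(m^3d(X,Y)+1)$ in groups of torsion $m$. Arguments of this kind inherit the losses of a Freiman-type theorem. We know of no earlier linear bound for general groups, and of no earlier sharp constant even for finite groups with $Y$ uniform.

In this paper, we find the correct dependence. Writing $d=d(X,Y)$, we prove that in every group
\begin{equation}\label{eq:intro}
\dtr(X,Y)\le 2d+\log(d+1)+25\ \text{bits}.
\end{equation}
Both the coefficient $2$ and the coefficient $1$ of the logarithm are optimal: \eqref{eq:intro} fails if $25$ is replaced by any number below $-2$. For small $d$, we prove $\dtr(X,Y)=O(\sqrt d\log(1/d))$, which is also optimal.

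The group plays almost no role in \eqref{eq:intro}. We show that for any function $Z=f(X_1,\ldots,X_k)$ of independent random variables, the $X_i$ can be recoupled so that the entropy of $f$ falls to at most $\sum_iI(X_i;Z)$ plus logarithmic terms. Sampling a few values of $Z$ gives such a coupling with approximately correct marginals. The difficulty is to make the marginals exact at no first-order cost, since the mass left over might be much harder to transport than typical mass. We couple the leftover mass by a density that is \emph{affine} in the leftover marginals. The expected cost is then conserved exactly, and the construction can be repeated until nothing is left.

\subsection*{Other Related Works}

For uniform distributions on two bounded sets $A,B\subseteq\mathbb{R}^n$ with equal volume and null boundaries, Ling and Li \cite{lingli} constructed a dissection by translations with entropy at most $\log(\mu(B-A)/\mu(A))+4$ bits. They choose a translation by averaging and recurse on what remains. Our construction also proceeds by averaging and recursion. Their bound has no logarithmic term and gives a deterministic map, but it depends on the volume of $B-A$, which can be far larger than $2^{h(Y-X)}$.

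The form $I+\log(I+1)+O(1)$ is familiar from one-shot channel simulation \cite{harsha} and the strong functional representation lemma \cite{sfrl,li26}. There the entropy is conditioned on common randomness. In our problem there is none, and several marginals must be matched at once. The choice $f(x,y)=(x,y)$ gives the minimum entropy coupling problem \cite{kss,cgv}, for which sharper specialized bounds are known.

Our sampling step is a soft covering argument \cite{hanverdu,cuff}, followed by a thinning of the kind used in contention resolution schemes \cite{cvz}. Additive adjustments of a table to prescribed margins go back to Deming and Stephan \cite{ds}.

\subsection*{Notations}

We measure information in bits and write $\log$ for $\log_2$. The symbols $H$, $h$, $H_b$ and $\DKL$ denote entropy, differential entropy, binary entropy and relative entropy. We write $a_+=\max\{a,0\}$, $\mu$ for Lebesgue measure, and $U_A$ for a uniform variable on a finite set $A$. If $P$ is a measure, $gP$ is the measure with density $g$ with respect to $P$. Constants in $O(\cdot)$ are absolute. As in \cite{tao}, group-valued variables have finite support unless stated otherwise.

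\section{Entropy Transport Distance}

Let $X,Y$ take values in an abelian group $G$, with probability mass functions $p,q$.

\begin{defn}
The \emph{Ruzsa distance} is $d(X,Y):=H(\tilde Y-\tilde X)-\frac12H(X)-\frac12H(Y)$, where $\tilde X\sim p$ and $\tilde Y\sim q$ are independent. The \emph{entropy transport distance} is
\[
\dtr(X,Y):=\min H(Y'-X'),
\]
where the minimum is over all joint distributions with $X'\sim p$ and $Y'\sim q$.
\end{defn}

Both quantities are nonnegative, symmetric and unchanged by translating either variable. The Ruzsa distance satisfies the triangle inequality \cite[Theorem~1.10]{tao}
\begin{equation}\label{eq:triangle}
d(X,W)\le d(X,Y)+d(Y,W).
\end{equation}

Suppose $X,Y$ are independent and $Z=Y-X$. Since $H(Z|X)=H(Y)$ and $H(Z|Y)=H(X)$, we have
\begin{equation}\label{eq:mi}
I(X;Z)+I(Y;Z)=2d(X,Y).
\end{equation}
This identity is the source of the coefficient $2$ in \eqref{eq:intro}. That coefficient cannot be lowered, because a constant $Y$ gives $\dtr(X,Y)=H(X)=2d(X,Y)$.

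The function we wish to determine is the following.

\begin{defn}
For $t\ge0$, the \emph{worst-case transport distance} $\tau(t)$ is the supremum of $\dtr(X,Y)$ over all abelian groups $G$ and all $G$-valued $X,Y$ with $d(X,Y)\le t$.
\end{defn}

\section{Main Results}

We begin with a lemma that involves no group. Let $X_1,\ldots,X_k$, $k\ge2$, be independent random variables in standard Borel spaces, and let $\bX=(X_1,\ldots,X_k)$. Let $Z=f(\bX)$, where $f$ is a measurable map into a standard Borel space. Assume that $I(X_i;Z)<\infty$ for every $i$, and fix finite Borel versions of the densities
\[
\rho_i:=\frac{\dd P_{X_i,Z}}{\dd(P_{X_i}\times P_Z)}.
\]
Define
\begin{equation}\label{eq:T}
T(\bx):=\max\big\{1,\rho_1(x_1,f(\bx)),\ldots,\rho_k(x_k,f(\bx))\big\},\qquad \Lambda:=\E[\log T(\bX)].
\end{equation}

\begin{lem}\label{lem:coupling}
There is a random vector $\bX'$ such that each $X_i'$ has the distribution of $X_i$, the variable $f(\bX')$ is discrete, and
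\begin{equation}\label{eq:lemma}
H(f(\bX'))\le\Lambda+\log(\Lambda+1)+6\log k+16.
\end{equation}
Moreover,
\begin{equation}\label{eq:Lambda}
\Lambda\le\sum_{i=1}^kI(X_i;Z)+\log e.
\end{equation}
\end{lem}

See Appendix~\ref{app:lemma} for the proof. Applying the lemma to a difference gives our main theorem.

\begin{thm}\label{thm:main}
Let $X\sim p$ and $Y\sim q$ be independent and take values in an abelian group, and let $d=d(X,Y)$.
\begin{enumerate}
\item We have $\dtr(X,Y)\le2d+\log(d+1)+25$.
\item We have $\dtr(X,Y)\le\bar d+\log(\bar d+1)+25$, where
\[
\bar d:=d+\frac12\E\left|\log\frac{p(X)}{q(Y)}\right|.
\]
\end{enumerate}
\end{thm}

\begin{IEEEproof}
Take $k=2$ and $f(x,y)=y-x$ in Lemma~\ref{lem:coupling}. This gives $\dtr(X,Y)\le\Lambda+\log(\Lambda+1)+22$.

For the first claim, \eqref{eq:mi} and \eqref{eq:Lambda} give $\Lambda\le2d+1.45$. Hence $\log(\Lambda+1)\le\log(d+1)+\log2.45$, and $22+1.45+\log2.45<25$.

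For the second claim, let $r$ be the probability mass function of $Z=Y-X$, and set
\[
\iota_1:=\log\rho_1(X,Z)=\log\frac{q(Y)}{r(Z)},\qquad\iota_2:=\log\rho_2(Y,Z)=\log\frac{p(X)}{r(Z)}.
\]
Then
\[
\log T\le\max\{\iota_1,\iota_2\}+(-\iota_1)_+=\frac{\iota_1+\iota_2}{2}+\frac{|\iota_1-\iota_2|}{2}+(-\iota_1)_+.
\]
The first two terms have total expectation $\bar d$ by \eqref{eq:mi}. The last has expectation at most $\max_{0<u\le1}u\log(1/u)<1$. Thus $\Lambda\le\bar d+1$, and the claim follows.
\end{IEEEproof}

The proof does not use commutativity. The theorem therefore holds in any group if $Y-X$ is replaced by $X^{-1}Y$ in both distances.

If $X,Y$ are uniform on sets of the same size, then $\bar d=d$, so the coefficient improves from $2$ to $1$. This is again optimal: for two subgroups of order $N$ that intersect trivially, both distances equal $\log N$.

The additive constant makes Theorem~\ref{thm:main} uninformative for small $d$. We handle this range by first removing the part that the two distributions share after a translation. The details are in Appendix~\ref{app:small}.

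\begin{thm}\label{thm:small}
If $d=d(X,Y)\le1/2$, then there is $m\le\sqrt{2d\ln2}$ such that
\[
\dtr(X,Y)\le4.5H_b(m)+10.5d+25m.
\]
In particular, $\dtr(X,Y)=O(\sqrt d\log(1/d))$ for $0<d\le1/2$.
\end{thm}

\section{The Worst-Case Transport Distance}

We next show that the bounds above cannot be improved. In the first example, the density of $X$ is spread over many scales, and this forces the logarithmic term.

\begin{example}\label{ex:layers}
Let $n\ge4$, and let $Y$ be uniform on an abelian group of order $2^n$. Choose disjoint subsets $A_1,\ldots,A_n$ of the group with $|A_j|=2^{n-j}$. Let $J$ be uniform on $\{1,\ldots,n\}$, and let $X$ be uniform on $A_J$ given $J$. Then
\begin{equation}\label{eq:layers}
2d(X,Y)=\frac{n+1}{2}-\log n,\qquad\dtr(X,Y)\ge\frac{n+1}{2}-1-\log e.
\end{equation}
\end{example}

\begin{example}\label{ex:coin}
On $\mathbb{Z}/2\mathbb{Z}$, let $X\sim\mathrm{Bern}(1/2+m)$ and $Y\sim\mathrm{Bern}(1/2)$, where $0<m\le1/2$. Then
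\[
d(X,Y)\le2m^2,\qquad\dtr(X,Y)\ge H_b(m).
\]
\end{example}

Appendix~\ref{app:examples} verifies both examples. Together with the upper bounds, they determine $\tau$.

\begin{thm}\label{thm:tau}
For every $t\ge0$,
\[
2t+\log(t+1)-2\le\tau(t)\le2t+\log(t+1)+25.
\]
For $0<t\le1/2$, $\tau(t)$ lies between two positive absolute multiples of $\sqrt t\log(1/t)$.
\end{thm}

\begin{IEEEproof}
The upper bounds follow from Theorems~\ref{thm:main} and~\ref{thm:small}, since the bound in the latter is $O(\sqrt t\log(1/t))$ whenever $d\le t\le1/2$. Example~\ref{ex:coin} with $m=\sqrt{t/2}$ gives the lower bound in the second statement.

The lower bound in the first statement is negative for $t<1/4$, so assume $t\ge1/4$. Let $d_n=(n+1)/4-\frac12\log n$ be the Ruzsa distance in Example~\ref{ex:layers}. We have $d_4=1/4$, $d_{n+1}<d_n+1/4$ and $d_n\to\infty$. Take the largest $n\ge4$ with $d_n\le t$. Then $d_n>t-1/4$ and $n\ge4d_n+3>4t+2$. By \eqref{eq:layers},
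\[
\tau(t)\ge2d_n+\log n-1-\log e\ge2t+\log(4t+2)-2.95\ge2t+\log(t+1)-2.
\]
\end{IEEEproof}

As a special case, let $G$ be finite and $\delta=\log|G|-H(X)=2d(X,U_G)$. Since $H(Y')\le H(X')+H(Y'-X')$ for every coupling, we obtain
\[
\delta\le\dtr(X,U_G)\le\delta+\log(\delta+1)+25.
\]
This is the sharp form of Tao's uniformisation theorem \cite[Theorem~4.1]{tao}. By Example~\ref{ex:layers}, the logarithm is needed here too.

\section{Inverse Theorems, Sums and Densities}

By Theorem~\ref{thm:main}, any inverse theorem stated in the Ruzsa distance holds in the transport distance with only a linear loss. In particular, the constants in the structural part of Tao's theorem become polynomial in the logarithm of the doubling constant. The deduction from \cite{gmt} and \cite{sanders} is in Appendix~\ref{app:cors}.

\begin{cor}\label{cor:inverse}
Let $X$ take values in an abelian group, and let $\kappa=H(X_1+X_2)-H(X)$, where $X_1,X_2$ are independent copies of $X$.
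\begin{enumerate}
\item There is a finite set $A$ with $|A-A|\le2^{12\kappa+2}|A|$ and $\dtr(X,U_A)\le12\kappa+\log(\kappa+1)+30$.
\item There is a proper coset progression $M$ of rank $O((\kappa+1)^6)$ with $\dtr(X,U_M)=O((\kappa+1)^7)$.
\end{enumerate}
\end{cor}

For more than two variables, the counterpart of the Ruzsa distance is the multidistance of \cite{ggmt2}. It controls the least entropy of a sum, as shown in Appendix~\ref{app:cors}.

\begin{cor}\label{cor:sums}
Let $X_1,\ldots,X_k$, $k\ge2$, be independent and take values in an abelian group. Let $\Delta=H(\sum_iX_i)-\frac1k\sum_iH(X_i)$. Some coupling $X_1',\ldots,X_k'$ of their distributions satisfies
\[
H\Big(\sum_iX_i'\Big)\le\frac{k}{k-1}\Delta+\log(\Delta+1)+6\log k+19.
\]
\end{cor}

The coefficient $k/(k-1)$ is optimal, as one sees by taking all but one of the variables to be constant.

Lemma~\ref{lem:coupling} does not require $Z$ to be discrete, and \eqref{eq:mi} remains true with differential entropies. The proof of Theorem~\ref{thm:main} therefore also gives the following bound, which does not depend on the dimension.

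\begin{cor}\label{cor:density}
Let $X,Y$ be independent random vectors in $\mathbb{R}^n$ with $h(X)$, $h(Y)$ and $h(Y-X)$ finite. Let $d=h(Y-X)-\frac12h(X)-\frac12h(Y)$. There is a coupling $(X',Y')$ of their distributions such that $Y'-X'$ is discrete and
\[
H(Y'-X')\le2d+\log(d+1)+25.
\]
If $X,Y$ are uniform on sets of equal volume, then $2d$ may be replaced by $d$.
\end{cor}

\section{Conclusion and Discussions}

We have determined the largest entropy transport distance that is compatible with a given Ruzsa distance. The answer is exact up to an additive constant in general, and up to a constant factor near zero.

Some finer questions remain. We have not optimized the additive constant, and we have not found the leading constant in Theorem~\ref{thm:small}. The exponents in the second part of Corollary~\ref{cor:inverse} come from the set-theoretic input, and we do not claim that they are optimal. Finally, we do not know the best dependence on $k$ in Lemma~\ref{lem:coupling}.

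\appendices

\section{Proof of Lemma~\ref{lem:coupling}}\label{app:lemma}

Write $P_i$ for the distribution of $X_i$, and let $P=P_1\times\cdots\times P_k$. For a bounded Borel function $g$, let $g^{(i)}(x_i)$ be its integral over all coordinates except the $i$th. The $i$th marginal of $gP$ is then $g^{(i)}P_i$.

We start with \eqref{eq:Lambda}. For $u\ge0$,
\[
u(\log u-\log e)_+\le u\log u-(u-1)\log e.
\]
Indeed, the right-hand side is nonnegative, and for $u\ge e$ it exceeds the left-hand side by $\log e$. Put $u=\rho_i$ and integrate against $P_i\times P_Z$. This gives $\E(\log\rho_i(X_i,Z)-\log e)_+\le I(X_i;Z)$. Since $\log T\le\log e+\sum_i(\log\rho_i-\log e)_+$, we obtain \eqref{eq:Lambda}. In particular, $\Lambda<\infty$.

The proof of \eqref{eq:lemma} has three steps. The first moves most of a given measure onto a sequence of level sets of $f$, without bias and without exceeding any marginal. The second iterates this until the marginals are exact. The third bounds the entropy.

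\subsection{Sampling level sets}

\emph{Claim.} Let $g$ be a Borel function with $0<a\le g\le b$. Let $0<\epsilon<1$ and $K=k^2b/(a\epsilon^2)$. There is a random sequence of measures $\sigma_1,\sigma_2,\ldots$, with sum $\sigma$, such that:
\begin{enumerate}
\item[(i)] almost surely, each $\sigma_j$ is concentrated on a single level set of $f$, and on $\{\bx:j\le\lceil KT(\bx)\rceil\}$;
\item[(ii)] almost surely, the $i$th marginal of $\sigma$ is at most $g^{(i)}P_i$ for every $i$;
\item[(iii)] $\E\int\phi\,\dd\sigma=(1-\epsilon)\int\phi g\,\dd P$ for every Borel $\phi\ge0$.
\end{enumerate}

To prove the claim, let $P^z$ be a regular conditional distribution of $\bX$ given $Z=z$. For $P_Z$-almost every $z$, it is concentrated on $f^{-1}(z)$. Let $Z_1,Z_2,\ldots$ be i.i.d.\ with distribution $P_Z$, and define
\[
N(\bx):=\lceil KT(\bx)\rceil,\qquad\psi_j(\bx):=\frac{g(\bx)\,\mathbf{1}\{j\le N(\bx)\}}{N(\bx)}.
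\]
Note that $\sum_j\psi_j=g$. The measures $\psi_jP^{Z_j}$ satisfy (i), and their sum has mean $gP$. We will reduce them so that (ii) holds.

For $P_Z$-almost every $z$, the $i$th marginal of $\psi_jP^z$ has density
\[
\alpha_{ij}(x,z):=\rho_i(x,z)\,\E[\psi_j(\bX)\mid X_i=x,Z=z]
\]
with respect to $P_i$. By \eqref{eq:T}, $\psi_j(\bx)\rho_i(x_i,f(\bx))\le b/K$. We may therefore choose Borel versions with $0\le\alpha_{ij}\le b/K$ everywhere. For $P_i$-almost every $x$,
\begin{equation}\label{eq:meanload}
\sum_j\int\alpha_{ij}(x,z)\,P_Z(\dd z)=g^{(i)}(x).
\end{equation}
On the null set of $x$ where \eqref{eq:meanload} fails, we set $\alpha_{ij}(x,\cdot)=0$ for all $j$.

Define the relative load
\[
L_i(x):=\frac{1}{g^{(i)}(x)}\sum_j\alpha_{ij}(x,Z_j).
\]
For fixed $x$, it is a sum of independent terms in $[0,\theta]$, where $\theta:=b/(aK)=\epsilon^2/k^2$. If \eqref{eq:meanload} holds, then $L_i(x)$ has mean $1$ and variance at most $\theta$, so
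\begin{equation}\label{eq:overload}
\E(L_i(x)-1)_+=\tfrac12\E|L_i(x)-1|\le\tfrac12\sqrt\theta.
\end{equation}
For the remaining $x$, the left-hand side of \eqref{eq:overload} is zero. Let
\[
w(\bx):=\frac{1}{\max\{1,L_1(x_1),\ldots,L_k(x_k)\}},
\]
and let $\bar w_j(\bx,z)$ be the expectation of $w(\bx)$ when $Z_j$ is held fixed at $z$.

We have $1-w(\bx)\le\sum_i(L_i(x_i)-1)_+$. Replacing $Z_j$ by $z$ increases each $L_i$ by at most $\theta$. Since $\sqrt\theta\le1/2$, \eqref{eq:overload} gives
\[
\bar w_j(\bx,z)\ge1-k\big(\theta+\tfrac12\sqrt\theta\big)\ge1-k\sqrt\theta=1-\epsilon
\]
for all $\bx$ and $z$. Now define
\[
\sigma_j(\dd\bx):=\frac{(1-\epsilon)\,w(\bx)}{\bar w_j(\bx,Z_j)}\,\psi_j(\bx)\,P^{Z_j}(\dd\bx).
\]
Property (i) is immediate. Next, $\sigma\le w\sum_j\psi_jP^{Z_j}$ and $w(\bx)\le1/\max\{1,L_i(x_i)\}$. The $i$th marginal of $\sum_j\psi_jP^{Z_j}$ has density $g^{(i)}L_i$, which is almost surely integrable. This proves (ii). Finally, integrating first over the samples other than $Z_j$ gives
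\[
\E\int\phi\,\dd\sigma_j=(1-\epsilon)\,\E\int\phi\psi_j\,\dd P^{Z_j}=(1-\epsilon)\int\phi\psi_j\,\dd P.
\]
Summing over $j$ proves (iii).

\subsection{Making the marginals exact}

Call $g$ \emph{additive} if it is a sum of bounded Borel functions of one coordinate each. Since $P$ is a product measure, an additive $g$ satisfies
\begin{equation}\label{eq:additive}
g(\bx)=\sum_ig^{(i)}(x_i)-(k-1)\int g\,\dd P.
\end{equation}

Set $\epsilon=1/(4k)$ and $c_s=2^{-s-1}$. We construct measures $\pi_0,\pi_1,\ldots$ and additive functions $g_0,g_1,\ldots$. Before stage $s$, the mass still to be placed is $(g_s+c_s)P$. Stage $s$ places most of $g_sP$ and holds $c_sP$ in reserve. Writing $m_s=\int g_s\,\dd P$, we maintain the following conditions.
\begin{enumerate}
\item[(a)] The measure $\sum_{t<s}\pi_t+(g_s+c_s)P$ has marginals $P_1,\ldots,P_k$.
\item[(b)] The integral of $\log T$ against this measure equals $\Lambda$.
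\item[(c)] Everywhere, $2^{-s-2}\le g_s\le k$ and $g_s^{(i)}+c_s\le1$ for each $i$.
\item[(d)] We have $m_s\le\frac{k}{k-1}2^{-s-1}$.
\end{enumerate}
They hold for $s=0$ with $g_0=1/2$.

Suppose they hold for $s$. Apply the claim to $g_s$ with $a=2^{-s-2}$ and $b=k$, so that $K$ equals
\[
K_s:=2^{s+6}k^5.
\]
By (ii), the $i$th marginal of $\sigma$ is $(g_s^{(i)}-u_i)P_i$ for a Borel function $u_i$ with $0\le u_i\le g_s^{(i)}$. All the $u_i$ have the same integral $\eta$, namely $m_s$ minus the mass of $\sigma$. Define
\[
v(\bx):=\sum_iu_i(x_i)-(k-1)\eta,\qquad\Phi:=\int\log T\,\dd\sigma+\int v\log T\,\dd P.
\]
The signed measure $vP$ has marginals $u_iP_i$. Both $\eta$ and $\Phi$ are affine functions of $\sigma$.

By (iii), $\E\eta=\epsilon m_s$. To compute $\E\Phi$, let $\ell_i(x)=\E[\log T(\bX)\mid X_i=x]$. Then
\[
\int u_i(x_i)\log T\,\dd P=\int\ell_ig_s^{(i)}\,\dd P_i-\int\ell_i(x_i)\,\dd\sigma.
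\]
By (iii), this has expectation $\epsilon\int g_s^{(i)}(x_i)\log T\,\dd P$. Using (iii) once more, and then \eqref{eq:additive},
\begin{align*}
\E\Phi&=(1-\epsilon)\int g_s\log T\,\dd P+\epsilon\int\Big(\sum_ig_s^{(i)}(x_i)-(k-1)m_s\Big)\log T\,\dd P\\
&=\int g_s\log T\,\dd P.
\end{align*}
All terms are integrable because $g_s$ is bounded and $\Lambda<\infty$.

The mean of an integrable random vector in $\mathbb{R}^2$ lies in the convex hull of the values it takes on any event of probability one. By Carath\'eodory's theorem, $(\E\eta,\E\Phi)$ is thus a convex combination of the values of $(\eta,\Phi)$ at three realizations satisfying (i) and (ii). Denote these realizations by $(\sigma_{s,r,j})_{j\ge1}$ and their weights by $\lambda_{s,r}$, for $r=1,2,3$. Set
\[
\pi_s:=\sum_{r=1}^3\lambda_{s,r}\sum_j\sigma_{s,r,j}.
\]
From here on, $u_i$, $\eta$, $v$ and $\Phi$ denote the corresponding weighted averages. We then have, exactly,
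\begin{equation}\label{eq:exact}
\eta=\epsilon m_s,\qquad\int\log T\,\dd\pi_s+\int v\log T\,\dd P=\int g_s\log T\,\dd P.
\end{equation}

Define the additive function $g_{s+1}:=v+c_s-c_{s+1}$. The signed measure $\pi_s+vP$ has the same marginals as $g_sP$, so (a) is preserved. Condition (b) is preserved by \eqref{eq:exact}.

For (c), the inequalities $u_i\ge0$ and (d) give
\[
g_{s+1}\ge2^{-s-2}-(k-1)\epsilon m_s\ge2^{-s-3}.
\]
Also, $g_{s+1}^{(i)}+c_{s+1}=u_i+c_s\le g_s^{(i)}+c_s\le1$, and $g_{s+1}\le c_s+\sum_iu_i\le k$. For (d),
\[
m_{s+1}=2^{-s-2}+\epsilon m_s\le\Big(1+\frac{1}{2(k-1)}\Big)2^{-s-2}\le\frac{k}{k-1}2^{-s-2}.
\]
This completes the induction.

The remaining mass satisfies $m_s+c_s\le3\cdot2^{-s-1}$ and hence tends to zero. By (a), $\pi:=\sum_s\pi_s$ is a probability measure with marginals $P_1,\ldots,P_k$. By (b) and $T\ge1$, we have $\int\log T\,\dd\pi\le\Lambda$.

\subsection{Bounding the entropy}

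Define $(S,R,J,\bX')$ by
\[
\PP(S=s,\,R=r,\,J=j,\,\bX'\in B)=\lambda_{s,r}\,\sigma_{s,r,j}(B).
\]
Then $\bX'\sim\pi$. By (i), $f(\bX')$ is almost surely a function of $(S,R,J)$, so it is discrete and
\[
H(f(\bX'))\le H(S)+\log3+H(J).
\]

Since $\PP(S\ge s)=m_s+c_s\le3\cdot2^{-s-1}$, we have $\E S\le3/2$. The geometric distribution maximizes entropy on $\{0,1,\ldots\}$ for a given mean, so $H(S)\le2.5H_b(0.4)<2.43$.

Property (i) also gives $J\le(K_S+1)T(\bX')$. Hence
\[
\E\log J\le\Lambda+\E\log(2^{S+6}k^5+1)\le\beta:=\Lambda+5\log k+7.6.
\]
As in \cite{sfrl}, we compare the distribution of $J$ with the one proportional to $j^{-1-1/\beta}$. Since $\sum_{j\ge1}j^{-1-1/\beta}\le1+\beta$,
\[
H(J)\le(1+1/\beta)\,\E\log J+\log(1+\beta)\le\beta+1+\log(1+\beta).
\]
Finally, $5\log k+8.6\le7k$ for $k\ge2$, so $1+\beta\le7k(\Lambda+1)$. Adding the terms,
\[
H(f(\bX'))\le\Lambda+\log(\Lambda+1)+6\log k+\big(2.43+\log3+8.6+\log7\big).
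\]
The last bracket is less than $16$, which proves \eqref{eq:lemma}.

\section{Proof of Theorem~\ref{thm:small}}\label{app:small}

Take $X,Y$ independent and $Z=Y-X$. By \eqref{eq:mi}, there is a value $z$ of $Z$ with
\[
\DKL(P_{X|Z=z}\Vert p)+\DKL(P_{Y|Z=z}\Vert q)\le2d.
\]
Translating $X$, we may assume $z=0$, so that the two conditional distributions coincide. Let $m$ be the total variation distance between $p$ and $q$. Pinsker's inequality, the triangle inequality and the Cauchy--Schwarz inequality give
\[
m\le\sqrt{\tfrac{\ln2}{2}}\cdot2\sqrt d=\sqrt{2d\ln2}<1.
\]
If $m=0$, then $\dtr(X,Y)=0$. Otherwise write
\[
p=(1-m)p_0+mp_1,\qquad q=(1-m)p_0+mq_1
\]
for probability distributions $p_0,p_1,q_1$. Let $X_0\sim p_0$, $X_1\sim p_1$ and $Y_1\sim q_1$.

Consider the coupling that sets $X'=Y'\sim p_0$ with probability $1-m$, and otherwise uses an optimal coupling of $p_1$ and $q_1$. By Theorem~\ref{thm:main} and $\log(1+u)\le1.5u$,
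\begin{equation}\label{eq:split}
\dtr(X,Y)\le H_b(m)+m\,\dtr(X_1,Y_1)\le H_b(m)+3.5\,m\,d(X_1,Y_1)+25m.
\end{equation}

It remains to bound $m\,d(X_1,Y_1)$. With $Y$ independent of $X_0$ and $X_1$, we have
\begin{align*}
H(Y-X)&\ge(1-m)H(Y-X_0)+mH(Y-X_1),\\
H(X)&\le(1-m)H(X_0)+mH(X_1)+H_b(m).
\end{align*}
Therefore $d\ge(1-m)d(X_0,Y)+m\,d(X_1,Y)-H_b(m)/2$. Since $d(X_0,Y)\ge0$, this gives $m\,d(X_1,Y)\le d+H_b(m)/2$. The same bound holds for $m\,d(X,Y_1)$. By \eqref{eq:triangle},
\[
m\,d(X_1,Y_1)\le m\big(d(X_1,Y)+d(Y,X)+d(X,Y_1)\big)\le3d+H_b(m).
\]
Substituting into \eqref{eq:split} proves the first statement. The second follows because $H_b(m)\le m\log(e/m)$, and the right-hand side is increasing on $[0,1]$.

\section{Calculations in Examples~\ref{ex:layers} and~\ref{ex:coin}}\label{app:examples}

In Example~\ref{ex:layers}, the sets $A_j$ are disjoint, so $J$ is a function of $X$ and $H(X)=\log n+n-(n+1)/2$. For independent $X,Y$, we have $H(Y-X)=H(Y)=n$. This gives the stated value of $d(X,Y)$.

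Now take any coupling, and let $r$ be the probability mass function of $Z=Y-X$. For all $j$ and $z$,
\[
\PP(J=j,\,Z=z)\le\PP(Y\in A_j+z)=2^{-j}.
\]
Hence, for $u\ge0$, summing over the $z$ with $r(z)>0$,
\[
\PP\big(J+\log r(Z)>u\big)\le\sum_z\ \sum_{j>u-\log r(z)}2^{-j}\le\sum_z2^{1-u}r(z)=2^{1-u}.
\]
It follows that
\[
\E J-H(Z)=\E[J+\log r(Z)]\le\int_0^\infty\min\{1,2^{1-u}\}\,\dd u=1+\log e.
\]
Since $\E J=(n+1)/2$, this proves \eqref{eq:layers}.

In Example~\ref{ex:coin}, the inequality $H_b(u)\ge4u(1-u)$ gives
\[
d(X,Y)=\tfrac12\big(1-H_b(1/2+m)\big)\le2m^2.
\]
Both translates of the distribution of $X$ are at total variation distance $m$ from that of $Y$. Under any coupling, each of the two values of $Y-X$ therefore has probability at most $1-m$. Thus $H(Y-X)\ge H_b(m)$.

\section{Proofs of Corollaries~\ref{cor:inverse} and~\ref{cor:sums}}\label{app:cors}

For Corollary~\ref{cor:inverse}, we use three known results about an abelian group.
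\begin{itemize}
\item For any $X,Y$, there is a nonempty finite set $A$ with $d(U_A,Y)\le6d(X,Y)+1$ and $|A-A|\le2^{12d(X,Y)+2}|A|$. This is \cite[Proposition~1.2]{gmt} with $C=4$, written in bits.
\item If $|A-A|\le K|A|$, then $2A-2A$ contains a proper coset progression $M$ of rank $O(\log^6(2K))$ and size at least $2^{-O(\log^7(2K))}|A|$. This follows from \cite[Theorem~1.1]{sanders}.
\item If $|A-A|\le K|A|$, then $|2A-3A|\le K^5|A|$. This is the Pl\"unnecke--Ruzsa inequality \cite{taovu}.
\end{itemize}

Since $\kappa=d(-X,X)$, the first result gives $A$ with $|A-A|\le K|A|$ for $K=2^{12\kappa+2}$, and with $d(X,U_A)\le6\kappa+1$. By Theorem~\ref{thm:main},
\[
\dtr(X,U_A)\le12\kappa+2+\log(6\kappa+2)+25\le12\kappa+\log(\kappa+1)+30.
\]
Take $M$ from the second result. Then $M-A\subseteq2A-3A$, so the third result gives
\[
d(U_A,U_M)\le\log|M-A|-\tfrac12\log(|A||M|)\le5\log K+\tfrac12\log\frac{|A|}{|M|}=O((\kappa+1)^7).
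\]
By \eqref{eq:triangle}, $d(X,U_M)=O((\kappa+1)^7)$. Theorem~\ref{thm:main} then gives the second part.

For Corollary~\ref{cor:sums}, let $Z=\sum_iX_i$. By independence, for each $j$,
\[
\sum_{i\ne j}I(X_i;Z)\le I\big((X_i)_{i\ne j};Z\big)=H(Z)-H(X_j).
\]
Averaging over $j$ gives $\sum_iI(X_i;Z)\le\frac{k}{k-1}\Delta$. By \eqref{eq:Lambda}, we have $\Lambda\le\frac{k}{k-1}\Delta+1.45$, and hence $\Lambda+1\le2.45(\Delta+1)$. The corollary follows from \eqref{eq:lemma}, since $16+1.45+\log2.45<19$.

\end{document}
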